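\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sK}{\mathscr K}
\newcommand{\bs}{\mathbf s}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title[Global boundary area rigidity]{Global boundary area rigidity for generic metrics and generic circles in dimension three}
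\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alvarez, Lefeuvre, Lowe and Smith showed that the areas of the minimal discs spanned by a three-dimensional family of boundary circles determine a generic area simple metric on the three-ball among its small conformal perturbations. They conjectured that smallness is unnecessary. We prove that, for every family of circles, a residual set of area simple metrics is rigid among all smooth conformal metrics. Every area simple metric has the same property once the family of circles is chosen generically. We also go beyond conformal classes: for a generic family of circles, the areas distinguish any two real analytic, or Gevrey, area simple metrics up to an isometry fixing the boundary.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Michel \cite{Mic81} asked whether a simple Riemannian metric is determined by the distances between boundary points. Within a conformal class the answer is yes, with no closeness assumption, by work of Mukhometov \cite{Muk81}; see also \cite{Cro91}. In dimension three, one may measure areas of minimal surfaces instead. This problem was first treated by Alexakis--Balehowsky--Nachman \cite{ABN20}, using an infinite-dimensional family of boundary curves.

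Alvarez--Lefeuvre--Lowe--Smith \cite{ALLS26} reduced the data to a three-dimensional family of circles. They proved local conformal rigidity for generic metrics, and conjectured global conformal rigidity \cite[Conjecture 2]{ALLS26}. The classical proof for geodesics rests on Santal\'o's formula, which has no known counterpart here. We obtain global results by a different route, in which the family of circles is allowed to move.

\subsection{Main rigidity results}

\subsubsection{Circles and area simple metrics}
Let $X$ be the closed unit ball of $\R^3$. Metrics and diffeomorphisms are smooth, and spaces of these objects carry the $C^\infty$ topology. A diffeomorphism $\alpha:\partial X\to\Sp$ defines the family $\cC_\alpha$ of \emph{circles}
\[
c(\theta,t):=\{p\in\partial X:\alpha(p)\cdot\theta=t\},\qquad(\theta,t)\in\Sp\times(-1,1).
\]
For a metric $g$ and a smooth simple closed curve $\gamma\subset\partial X$, let $\cA_g(\gamma)$ be the least mass of an integral current in $X$ with boundary $\gamma$. The restriction of $\cA_g$ to $\cC_\alpha$ is the \emph{boundary area spectrum}.

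Following \cite{ALLS26}, we call $g$ \emph{area simple} for $\cC_\alpha$ if $\partial X$ is strictly mean convex and each circle $c(\theta,t)$ bounds exactly one properly embedded minimal disc $D(\theta,t)$, this disc being strictly stable. The spectrum then records the areas of these discs. Explicit examples are given in \cite{ALLS26b}.

\subsubsection{Generic metrics}
The main theorem of \cite{ALLS26}, Theorem 1.3 there, takes $\alpha$ analytic and $g$ in an open dense set. It shows that $\cA_{e^{2f}g}=\cA_g$ on $\cC_\alpha$ forces $f=0$, provided that $\|f\|_{C^{14}}<\eps(g)$. Our first result removes the smallness assumption.

\begin{theorem}\label{thm:metrics}
For every $\alpha$, there is a residual subset $\mathscr R_\alpha$ of the area simple metrics with the following property. If $g\in\mathscr R_\alpha$ and $f\in C^\infty(X)$ satisfy $\cA_{e^{2f}g}=\cA_g$ on $\cC_\alpha$, then $f=0$.
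\end{theorem}

The metric $e^{2f}g$ is not assumed to be area simple.

\subsubsection{Generic circles}
Theorem \ref{thm:metrics} follows from a stronger statement, in which the genericity falls on the circles alone.

\begin{theorem}\label{thm:circles}
Let $\sK$ be a countable union of compact sets of metrics. There is a residual set of diffeomorphisms $\alpha$ for which the following holds for every $g\in\sK$ that is area simple for $\cC_\alpha$.
\begin{enumerate}
\item[(i)] If $f\in C^\infty(X)$ and $\cA_{e^{2f}g}=\cA_g$ on $\cC_\alpha$, then $f=0$.
\item[(ii)] Let $g'$ be conformal to some element of $\sK$, with $\partial X$ strictly mean convex for $g'$. If $\cA_{g'}=\cA_g$ on $\cC_\alpha$, then $g=F^*g'$ for a diffeomorphism $F$ of $X$ fixing $\partial X$ pointwise.
\end{enumerate}
\end{theorem}

Taking $\sK=\{g\}$ shows that the conjecture holds for \emph{every} metric $g$ and generic $\alpha$. One may also take for $\sK$ the set of all Gevrey metrics, that is, the union over $n\in\mathbb N$ of the compact sets
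\[
\{g:\ g\geq g_{\mathrm{euc}}/n,\ \ \|g\|_{C^m}\leq n^{m+1}(m!)^n\text{ for all }m\}.
\]
This set contains the real analytic metrics. Hence, for generic $\alpha$, the spectrum on $\cC_\alpha$ distinguishes any two analytic area simple metrics up to isometry, whether or not they are close or conformal.

\subsubsection{The second variation}
The geometric ingredient of the proof needs no genericity.

\begin{theorem}\label{thm:jets}
Let $g,g'$ be area simple for $\cC_\alpha$. Suppose that the first and second variations of $\gamma\mapsto\cA_g(\gamma)-\cA_{g'}(\gamma)$, among all curves in $\partial X$, vanish at every circle of $\cC_\alpha$. Then $g=F^*g'$ for a diffeomorphism $F$ fixing $\partial X$ pointwise.
\end{theorem}

\subsection{Strategy of proof}
Suppose that $g$ and $g'$ have the same spectrum and are not isometric. By Theorem \ref{thm:jets}, most small motions of the circles destroy the equality of the spectra. We must show that it cannot be restored by changing the metrics.

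The main point concerns changes of the conformal factor of $g'$. Their first-order effect is a Radon transform. To cancel an oscillating motion of the circles, the conformal factor would have to be a boundary layer whose Fourier transform in the normal variable is \emph{real}. Such a layer extends to both sides of $\partial X$, so it cannot be supported in $X$ (Lemma \ref{lem:layer}).

Changes within $\sK$ are excluded by counting: a compact set of smooth metrics has too little entropy to compensate for all the motions of the circles.

\subsection{Comparison with earlier works}
Besides the local theorem, \cite[Theorem 1.4]{ALLS26} gives global rigidity when the conformal factor is analytic. We use the foliation constructed in \cite{ALLS26} throughout. Busch--Liimatainen--Salo--Tzou \cite{BLST25} prove local conformal rigidity near analytic metrics in all dimensions $\geq3$, from larger families of surfaces. For the linearized non-conformal problem at the Euclidean metric, the kernel modulo potential tensors is infinite-dimensional \cite{GSUZ26}. Theorem \ref{thm:circles}(ii) therefore has no evident proof by linearizing in the metric.

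The closest results to Theorem \ref{thm:jets} are those of \cite{ABN20} and of C\^arstea--Lassas--Liimatainen--Tzou \cite{CLLT26}. The idea of passing from the second variation to a Calder\'on problem on each leaf is taken from \cite{ABN20}, where the metric is assumed nearly Euclidean, thin or straight. Building on \cite{CLT24}, the paper \cite{CLLT26} recovers the metric without such assumptions and in arbitrary topology. It uses the whole area functional near the leaves of one foliation, and the metric in an exterior collar. Theorem \ref{thm:jets} uses more leaves, but only two derivatives and no prior knowledge of the metric. In both \cite{ABN20} and \cite{CLLT26} the data are infinite-dimensional, whereas Theorems \ref{thm:metrics} and \ref{thm:circles} use one function of three variables.

The support argument of Lemma \ref{lem:layer} is of Wiener--Hopf type. Entropy comparisons were used by Mandache \cite{Man01} to prove instability of inverse problems, see also \cite{KRS20}; here they yield uniqueness.

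\subsection{Perspectives}
We do not settle \cite[Conjecture 2]{ALLS26} for every pair $(g,\alpha)$. In particular, the Euclidean ball with exactly round circles remains open. For a prescribed $\alpha$, we do not know whether $\mathscr R_\alpha$ can be taken open or containing the analytic metrics, so the local theorem of \cite{ALLS26} retains its interest. We also leave open whether Theorem \ref{thm:circles}(ii) holds for arbitrary smooth $g'$.

\subsection{Organization of the paper}
In \S\ref{s:prelim} we put the foliation in normal form and study the variations of area. Theorem \ref{thm:jets} is proved in \S\ref{s:jets}. The Radon transform is analysed in \S\ref{s:radon}, and Theorems \ref{thm:circles} and \ref{thm:metrics} are proved in \S\ref{s:rigidity}.

\section{Geometric preliminaries}\label{s:prelim}

\subsection{Framework}\label{ss:framework}
We use two standard facts about mass minimizers $T$ with boundary $\gamma$. First, for any metric,
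\begin{equation}\label{eq:density}
\mathbf M(T)\geq C^{-1}\dist(x,\gamma)^2\qquad\text{for all }x\in\operatorname{supp}T,
\end{equation}
see \cite[5.1.6]{Fed69}. Second, if $\partial X$ is strictly mean convex, minimizers are smooth, connected, properly embedded surfaces of multiplicity one, transverse to $\partial X$. They subconverge smoothly when their boundaries converge smoothly \cite{All75,HS79,Whi10}.

We need the following results of \cite{ALLS26} on area simple metrics.
\begin{enumerate}
\item[(S1)] Area simplicity is an open condition on $g$ \cite[\S1.2.2]{ALLS26}. It is then open in $(g,\alpha)$, since moving $\alpha$ amounts to pulling back $g$.
\item[(S2)] The discs $D(\theta,t)$ depend smoothly on $(\theta,t)$. Each unit vector not normal to $\partial X$ is the oriented normal of exactly one of them. The resulting map to $\Sp\times(-1,1)$ extends smoothly to $\pi_R:SX\to\Sp\times[-1,1]$ \cite[Theorem 1.8 and \S5.5.1]{ALLS26}.
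\item[(S3)] For small $s>0$, the disc spanning the circle of centre $p$ and spherical radius $\sqrt s$ is the normal graph over $\partial X$ of a function $\mathbf f(s,p,\cdot)$. The function $\mathbf f(s,p,q)$ is smooth near $\{s=0,\ q=p\}$, and $\partial_s\mathbf f(0,p,p)\neq0$ \cite[Theorem 4.1]{ALLS26}.
\end{enumerate}
Finally, strict stability allows one to apply the implicit function theorem to each disc \cite{Whi87}. We fix $N\geq2$ so large that, near an area simple metric and any one of its circles, $(g,\gamma)\mapsto\cA_g(\gamma)$ is of class $C^3$ with respect to the $C^N$ norms.

\subsection{A normal form for the foliation}

\begin{prop}\label{prop:normal}
Let $g$ be area simple for $\cC_\alpha$. There is a smooth function $u:X\times\Sp\to[-1,1]$, odd in $\theta$, such that, writing $u_\theta:=u(\cdot,\theta)$:
\begin{enumerate}
\item[(i)] $u_\theta=\alpha\cdot\theta$ on $\partial X$, $\dd u_\theta$ never vanishes, and $\{u_\theta=t\}=D(\theta,t)$ for $|t|<1$;
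\item[(ii)] with $n_\theta:=\nabla u_\theta/|\nabla u_\theta|$, the map $(x,\theta)\mapsto(x,n_\theta(x))$ is a diffeomorphism from $X\times\Sp$ to $SX$;
\item[(iii)] $\Xi_\theta(x):=u(x,\theta)\theta+\nabla^{\Sp}u(x,\theta)$ is a diffeomorphism from $X$ to the closed unit ball, extending $\alpha$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $\theta$. The normal velocity of $t\mapsto D(\theta,t)$ is a Jacobi field with positive boundary values, so it is positive by strict stability. The discs shrink to the poles $\alpha^{-1}(\pm\theta)$ as $t\to\pm1$. Their total space thus maps to the complement of the poles by a proper local diffeomorphism. This complement is simply connected, so the discs foliate it.

Let $u(x,\theta)$ be the parameter of the leaf through $x$, and $\pm1$ at the poles. The implicit function theorem shows that $u$ is smooth with $\dd u_\theta\neq0$. At the poles we use (S3), noting that $t=\cos\sqrt s$ is a smooth change of variable at $s=0$. This proves (i). The map in (ii) is smooth, and (S2) provides a smooth inverse.

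In local coordinates $(\theta_1,\theta_2)$, set $y_i:=\partial u/\partial\theta_i$ and $\psi:=|\dd u_\theta|^{-1}$. Then
\begin{equation}\label{eq:dn}
\partial_{\theta_i}n_\theta=\psi\,(\nabla y_i)^\top,
\end{equation}
where $\top$ is the projection to $\ker\dd u_\theta$. By (ii), $\dd_xu,\dd_xy_1,\dd_xy_2$ are independent, so $\Xi_\theta$ is a local diffeomorphism. It equals $\alpha$ on $\partial X$, and (iii) follows by counting preimages with the degree.
\end{proof}

We orient $X$ so that $\Xi_\theta$ preserves orientation; this choice depends only on $\alpha$. The leaves being minimal, the form
\[
\omega_\theta:=\iota_{n_\theta}\vol_g
\]
is closed and has norm one. It calibrates $D(\theta,t)$, which is therefore the unique mass minimizer with its boundary. On $\partial X$ we write $\omega_\theta=\beta(\cdot,\theta)\,\dd S$, where $\dd S$ is the round area form. The function $\beta$ is smooth on $\partial X\times\Sp$ and odd in $\theta$.

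\subsection{Variations of the area}
Let $g$ be area simple. For a function $\varphi$ on $c(\theta,t)$, set
\[
\cE_{\theta,t}(\varphi):=\min\Big\{\int_{D(\theta,t)}\psi^2|\dd\tilde\varphi|^2\,\dd A\ :\ \tilde\varphi|_{c(\theta,t)}=\varphi\Big\}.
\]

\begin{lemma}\label{lem:variation}
Let $\gamma_s\subset\partial X$ be a variation of $c(\theta,t)$ with velocity $W$. Let $B_s\subset\partial X$ be the cap bounded by $\gamma_s$ which contains $\alpha^{-1}(\theta)$. Then
\[
\cA_g(\gamma_s)=\int_{B_s}\omega_\theta+\frac{s^2}2\,\cE_{\theta,t}\big(\dd u_\theta(W)\big)+O(s^3).
\]
\end{lemma}

\begin{proof}
By Stokes' theorem, a surface $S$ spanning $\gamma_s$, with unit normal $n$, has area $\int_{B_s}\omega_\theta+\frac12\int_S|n-n_\theta|^2$. Let $S_s$ be a smooth family of such surfaces issuing from $D(\theta,t)$ with velocity $Y$. The part of $n_\theta$ tangent to $S_s$ is $\psi\nabla^{S_s}u_\theta$, and $u_\theta=t+s\,\dd u_\theta(Y)+O(s^2)$ on $S_s$. The second term is thus $\frac{s^2}2\int\psi^2|\dd(\dd u_\theta(Y))|^2+O(s^3)$. Any smooth extension of $\dd u_\theta(W)$ arises as $\dd u_\theta(Y)$, and the minimizing discs form one such family. The lemma follows.
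\end{proof}

By the coarea formula on $\partial X$, the first variation therefore satisfies
\begin{equation}\label{eq:first}
\int_{-1}^1\chi(t)\,\dd\cA_g(c(\theta,t))W\,\dd t=-\int_{\partial X}\chi(u_\theta)\,\dd u_\theta(W)\,\beta\,\dd S
\end{equation}
for every smooth $\chi$ and every vector field $W$ on $\partial X$. We mark with a prime the objects attached to a second area simple metric $g'$. Since $u=u'$ on $\partial X\times\Sp$, the first variations agree at all circles if and only if $\beta=\beta'$. In that case, the second variations agree if and only if $\cE=\cE'$.

The next expansion is uniform over all circles, including the small ones.

\begin{lemma}\label{lem:taylor}
There is $C$ such that, for all $C^1$-small symmetric tensors $h$ and all $(\theta,t)$,
\[
\Big|\cA_{g+h}(c(\theta,t))-\cA_g(c(\theta,t))-\frac12\int_{D(\theta,t)}\tr(h|_{TD})\,\dd A\Big|\leq C\|h\|_{C^1}^2.
\]
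\end{lemma}

\begin{proof}
Using $D(\theta,t)$ as a competitor gives the upper bound. For the lower bound we correct the calibration. Identify $X$ with the unit ball by $\Xi_\theta$, and take orthonormal linear coordinates $z$ with $z_3=u_\theta$. On the leaves, write $\frac12\tr(h|_{TD})\,\omega_\theta=\mu\,\dd z_1\wedge\dd z_2$, and set
\[
\dot\omega:=\dd\Big(\Big(\int_0^{z_1}\mu(r,z_2,z_3)\,\dd r\Big)\dd z_2\Big).
\]
This form is closed, it equals $\frac12\tr(h|_{TD})\,\omega_\theta$ on the leaves, and $|\dot\omega|\leq C\|h\|_{C^1}$ uniformly in $\theta$. Hence
\[
|\omega_\theta+\dot\omega|^2_{g+h}=1-\tr(h|_{TD})+2\langle\omega_\theta,\dot\omega\rangle_g+O(\|h\|_{C^1}^2)=1+O(\|h\|^2_{C^1}).
\]
It follows that $\cA_{g+h}(c(\theta,t))\geq(1-C\|h\|_{C^1}^2)\int_{D(\theta,t)}(\omega_\theta+\dot\omega)$, as required.
\end{proof}

\subsection{The spectrum detects simplicity}

\begin{prop}\label{prop:simple}
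Let $g$ be area simple for $\cC_\alpha$, and let $\cA_{g'}=\cA_g$ on $\cC_\alpha$.
\begin{enumerate}
\item[(i)] If $\partial X$ is strictly mean convex for $g'$, then $g'$ is area simple.
\item[(ii)] If $g'=e^{2f}g$, then $f$ and $\dd f$ vanish on $\partial X$, and $g'$ is area simple.
\end{enumerate}
\end{prop}

\begin{proof}
(i) We work with $g'$. Fix $\theta$ and write $c_t:=c(\theta,t)$. The function $a(t):=\cA_{g'}(c_t)$ is smooth. Let $S$ be a minimizer for $c_t$, with normal $n$ and outward conormal $\nu$. Let $W$ be a vector field tangent to $\partial X$ whose flow carries $c_t$ to $c_{t+s}$ for small $s$. The image of $S$ at time $s$ has area at least $a(t+s)$, with equality at $s=0$. Thus
\begin{equation}\label{eq:flux}
a'(t)=\int_{c_t}\langle W,\nu\rangle,
\end{equation}
and the second derivative of this area is at least $a''(t)$.

If $S$ were not strictly stable, it would carry a Jacobi field $\varphi$ which is positive inside and zero on $c_t$. Choose a vector field $Y$ vanishing on $\partial X$ with $\langle Y,n\rangle=\varphi$ on $S$. Replacing $W$ by $W+\lambda Y$ changes the second derivative by $2\lambda\int_{c_t}\langle W,n\rangle\partial_\nu\varphi$. This integral is non-zero by Hopf's lemma. As $\lambda$ is arbitrary, the lower bound $a''(t)$ is contradicted.

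Suppose that $c_t$ has two minimizers. Taking the union and the intersection of the regions they cut off, we obtain two distinct ordered minimizers. By Hopf's lemma, their contact angles with $\partial X$ are strictly ordered along $c_t$. This contradicts \eqref{eq:flux}.

The minimizer $S_t$ is thus unique and strictly stable. By compactness and the implicit function theorem, it depends smoothly on $t$. By \eqref{eq:density}, it shrinks to the poles as $t\to\pm1$. As in Proposition \ref{prop:normal}, the $S_t$ foliate the complement of the poles. This complement is then diffeomorphic to $S_t\times(-1,1)$, so $S_t$ is a disc. On any other properly embedded minimal disc bounded by $c_t$, the leaf parameter would have an interior extremum different from $t$. The strong maximum principle excludes this.

(ii) If $f$ or $\dd f$ is non-zero somewhere on $\partial X$, some boundary point has a neighbourhood $V$ such that $f$ has a strict sign on $V\setminus\partial X$. Let $c$ be a small circle about this point, with $g$-minimal disc $D\subset V$. If the sign is negative, then $\cA_{g'}(c)\leq\mathbf M_{g'}(D)<\cA_g(c)$, which is false. Suppose that it is positive. A $g'$-minimizer $T$ lies in $V$ by \eqref{eq:density}, so
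\[
\cA_g(c)=\mathbf M_{g'}(T)\geq\mathbf M_g(T)\geq\cA_g(c).
\]
Then $T=D$, for which the first inequality is strict. Hence $f$ and $\dd f$ vanish on $\partial X$. The two metrics give $\partial X$ the same mean curvature, and (i) applies.
\end{proof}

\section{Recovering the metric from the second variation}\label{s:jets}

We prove Theorem \ref{thm:jets}. By Lemma \ref{lem:variation}, its hypothesis gives $\cE=\cE'$. Define a diffeomorphism of $X\times\Sp$ by
\[
\Theta(x,\theta):=\big((\Xi'_\theta)^{-1}\Xi_\theta(x),\theta\big).
\]
It is the identity on $\partial X\times\Sp$. In oriented local coordinates $(\theta_1,\theta_2)$, it satisfies $u'\circ\Theta=u$ and $y_i'\circ\Theta=y_i$. We shall show that its first component does not depend on $\theta$.

\subsection{The conductivities on the leaves}
The functions $y_1,y_2$ are coordinates on each disc. On $\ker\dd u_\theta$, write
\[
\omega_\theta=m\,\dd y_1\wedge\dd y_2,\qquad\sigma_{ij}:=m\psi^2\langle\dd y_i,\dd y_j\rangle,
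\]
where the inner product is that of the leaf. Then $m>0$, the matrix $\sigma$ is positive definite, and $\det\sigma=\psi^4$. The form $\cE_{\theta,t}$ is the Dirichlet-to-Neumann form of the conductivity $\sigma$.

Denote by $*$ the Hodge star of the leaves, so that $\psi^2{*}\dd y_i=\sigma_{i1}\dd y_2-\sigma_{i2}\dd y_1$. From \eqref{eq:dn} and $\vol_g=\psi\,\dd u_\theta\wedge\omega_\theta$ we get
\begin{equation}\label{eq:domega}
\partial_{\theta_i}\omega_\theta=-\dd_xu\wedge(\sigma_{i1}\dd_xy_2-\sigma_{i2}\dd_xy_1).
\end{equation}
The left-hand side is closed. Hence each $y_i$ solves the conductivity equation on each disc.

We now use the solution of the planar anisotropic Calder\'on problem \cite[Theorem 1]{ALP05}, which builds on \cite{Syl90,Nac96}. It states that two bounded, uniformly positive, symmetric conductivities on a bounded simply connected planar domain with the same Dirichlet-to-Neumann form satisfy $\sigma'=G_*\sigma$. Here $G$ is a $W^{1,2}$ homeomorphism fixing the boundary, and composition with $G$ takes $\sigma'$-solutions to $\sigma$-solutions.

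In the coordinates $y$ and $y'$, the discs $D(\theta,t)$ and $D'(\theta,t)$ become the same ellipse, and their common boundary is identified with that of the ellipse in the same way. The coordinate functions solve both equations. Thus $y_i\circ G$ and $y_i$ are $\sigma$-solutions with the same boundary values, and $G$ is the identity. By continuity,
\begin{equation}\label{eq:sigma}
\sigma'\circ\Theta=\sigma\qquad\text{on }X\times\Sp.
\end{equation}

\subsection{A closed two-form}
Let $\Omega$ be the two-form on $X\times\Sp$ which equals $\omega_\theta$ on $X\times\{\theta\}$ and is annihilated by vectors tangent to $\Sp$. Then $\dd\Omega=\sum_i\dd\theta_i\wedge\partial_{\theta_i}\omega_\theta$. Set $u_{ij}:=\partial_{\theta_i}\partial_{\theta_j}u$. Substituting $\dd_xu=\dd u-\sum y_i\dd\theta_i$ and $\dd_xy_j=\dd y_j-\sum u_{jk}\dd\theta_k$ in \eqref{eq:domega} gives
\begin{align*}
\dd\Omega={}&\Big(\dd u-\sum_jy_j\dd\theta_j\Big)\wedge\sum_i\dd\theta_i\wedge(\sigma_{i1}\dd y_2-\sigma_{i2}\dd y_1)\\
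&-(\sigma_{11}u_{22}-2\sigma_{12}u_{12}+\sigma_{22}u_{11})\,\dd u\wedge\dd\theta_1\wedge\dd\theta_2.
\end{align*}
Put $Z_{ij}:=u'_{ij}\circ\Theta-u_{ij}$. By \eqref{eq:sigma},
\[
\dd(\Omega-\Theta^*\Omega')=\tau\,\dd u\wedge\dd\theta_1\wedge\dd\theta_2,\qquad\tau:=\det(\sigma)\tr(\sigma^{-1}Z).
\]
This three-form is closed, so $\tau$ is constant on each disc $D(\theta,t)\times\{\theta\}$. On $\partial X\times\Sp$ we have $u=u'$ and $\Theta=\mathrm{id}$, so $Z=0$ there. Therefore $\tau\equiv0$.

This has two consequences. The form $\Omega-\Theta^*\Omega'$ is closed. Also, the symmetric matrix $Z$ is trace-free with respect to a positive definite matrix, so that
\begin{equation}\label{eq:det}
\det Z\leq0,\quad\text{with equality only where }Z=0.
\end{equation}

\subsection{Proof of Theorem \ref{thm:jets}}
Fix $x'\in X$, and write $\jmath(\theta):=\Theta^{-1}(x',\theta)=(x(\theta),\theta)$. Differentiating the identities $u\circ\jmath=u'(x',\cdot)$ and $y_i\circ\jmath=y_i'(x',\cdot)$ yields
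\begin{equation}\label{eq:envelope}
\dd_xu(\partial_{\theta_k}x)=0,\qquad\dd_xy_i(\partial_{\theta_k}x)=Z_{ik}.
\end{equation}
Hence $\jmath^*\Omega=m\det Z\,\dd\theta_1\wedge\dd\theta_2$, while $\jmath^*\Theta^*\Omega'=0$. Since $\Omega-\Theta^*\Omega'$ is closed, $\int_{\Sp}\jmath^*\Omega$ does not depend on $x'$. It vanishes for $x'\in\partial X$, because $x(\theta)=x'$ in that case. By \eqref{eq:det}, $Z$ vanishes along $\jmath$, and by \eqref{eq:envelope}, $x(\theta)$ is constant.

Thus $\Theta(x,\theta)=(F(x),\theta)$ for a diffeomorphism $F$ fixing $\partial X$. We have $u'_\theta\circ F=u_\theta$. Taking determinants in \eqref{eq:sigma} gives $\psi'\circ\Theta=\psi$, that is, $|\dd u_\theta|_{F^*g'}=|\dd u_\theta|_g$. At each point the covectors $\dd u_\theta$ take every direction, so $F^*g'=g$. \qed

\section{Radon transforms}\label{s:radon}

In this section $g$ and $g'$ are area simple for $\cC_\alpha$. We compare the two operators
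\[
Rf(\theta,t):=\int_{D'(\theta,t)}f\,\dd A_{g'},\qquad LW(\theta,t):=\dd(\cA_{g'}-\cA_g)(c(\theta,t))W,
\]
acting on functions on $X$ and on vector fields on $\partial X$ respectively. We extend $Rf$ and $LW$ by zero to $\Sp\times\R$, and $L^2$ refers to the measure $\dd\theta\,\dd t$. Note that $\|LW\|_{L^\infty}\leq C\|W\|_{C^0}$.

\subsection{The normal operator}
Extend $u'$ smoothly beyond $X$, keeping it odd in $\theta$. By compactness, on a small enough open neighbourhood $X_e$ of $X$, each $\Xi'_\theta$ is still an embedding. Likewise, each $\xi\neq0$ in $T_x^*X_e$ is a positive multiple of $\dd u'_\theta(x)$ for a unique $\theta=\theta(x,\xi)$, which depends smoothly on $(x,\xi)$.

For a smooth weight $\mu(x,\theta)$, even in $\theta$, let $R_\mu f(\theta,\cdot)$ be the push-forward of $\mu(\cdot,\theta)f\,\dd x$ under $u'_\theta$. By the coarea formula, $R=R_{\mu_0}$ with $\mu_0\,\dd x=|\dd u'_\theta|_{g'}\vol_{g'}$. We extend $\mu_0$ to a positive even weight. The following lemma is a weighted version of \cite[Theorem 1.10]{ALLS26}, and the computation goes back to Beylkin \cite{Bey84}.

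\begin{lemma}\label{lem:pdo}
$R^*R_\mu$ is a classical pseudodifferential operator of order $-2$ on $X_e$. Its principal symbol is $p(x,\xi)\,\mu(x,\theta(x,\xi))$, where $p>0$ does not depend on $\mu$.
\end{lemma}

\begin{proof}
Set $U(x,\zeta):=|\zeta|\,u'(x,\zeta/|\zeta|)$ for $\zeta\in\R^3\setminus\{0\}$, and extend the weights homogeneously with degree zero. Plancherel's formula in $t$ and the parity assumptions show that the kernel of $R^*R_\mu$ is
\[
\frac1\pi\int_{\R^3}e^{i(U(x,\zeta)-U(y,\zeta))}\mu_0(x,\zeta)\,\mu(y,\zeta)\,|\zeta|^{-2}\,\dd\zeta.
\]
Bounded $\zeta$ contribute a smooth kernel. The $\zeta$-gradient of the phase is $\Xi'_{\zeta/|\zeta|}(x)-\Xi'_{\zeta/|\zeta|}(y)$, so the kernel is smooth off the diagonal. Near the diagonal the phase is $(x-y)\cdot\xi(x,y,\zeta)$, where $\xi(x,x,\cdot)=\dd_xU(x,\cdot)$ is a homogeneous diffeomorphism of $\R^3\setminus\{0\}$. Changing variables from $\zeta$ to $\xi$ gives the result.
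\end{proof}

In particular $R^*R$ is elliptic. Let $B$ be a properly supported parametrix, of order $2$, so that
\begin{equation}\label{eq:parametrix}
BR^*R=1+K,\qquad K\text{ smoothing}.
\end{equation}
Let $\cH$ be the space of distributions in $H^{-1}(\R^3)$ supported in $X$. Functions on $X$ are viewed in $\cH$ through extension by zero. By Lemma \ref{lem:pdo}, the maps $R:H^{-1}_{\mathrm{comp}}(X_e)\to L^2$ and $R^*:L^2\to H^1_{\mathrm{loc}}(X_e)$ are continuous. By \eqref{eq:parametrix}, $R:\cH\to L^2$ has closed range and finite-dimensional kernel.

Let $\Pi_df$ be the vector of pairings of $f$ with the monomials of degree at most $d$. For $d$ large, $\Pi_d$ is injective on this kernel, and therefore
\begin{equation}\label{eq:fredholm}
\|f\|_{H^{-1}}\leq C\big(\|Rf\|_{L^2}+|\Pi_df|\big),\qquad f\in\cH.
\end{equation}

\subsection{Oscillating motions of the circles}
Fix $\rho\in C_c^\infty((-\frac12,\frac12))$ with $0\leq\rho\leq1$ and $\rho(0)=1$. Given $t_0$, $\ell>0$, an integer $M\geq1$ and $\bs\in\{-1,0,1\}^M$, set
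\begin{equation}\label{eq:bumps}
a_\bs(t):=\sum_{i=1}^M\bs_i\,\rho\Big(\frac{M(t-t_0)}\ell-i\Big).
\end{equation}
This function is supported in $[t_0,t_0+2\ell]$, is bounded by $1$, and equals $\bs_i$ at $t_i:=t_0+i\ell/M$.

\begin{lemma}\label{lem:layer}
Let $W_0$ be a vector field on $\partial X$. Suppose that $(\beta-\beta')(\cdot,\theta_0)\,\dd u_{\theta_0}(W_0)$ is non-zero at some point $p_0\in c(\theta_0,t_0)$. For all small $\ell>0$ there is $C$ such that, for all $M\geq C$ and all $\bs\neq0$,
\[
\dist_{L^2}\big(L(\varphi_\bs W_0),R\cH\big)\geq C^{-1}M^{-6},\qquad\varphi_\bs:=a_\bs(u_{\theta_0})\cos(M^5u_{\theta_0}).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the symbol.} Extend $(\beta-\beta')\,\dd u_\theta(W_0)$ from $\partial X\times\Sp$ to a real, even weight $\mu$. Let $\delta$ be the measure $\dd S$ on $\partial X$. By \eqref{eq:first},
\[
L(\varphi W_0)=R_\mu(\varphi\delta)\qquad\text{for all }\varphi\in C^\infty(\partial X).
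\]
By Lemma \ref{lem:pdo}, $Q:=BR^*R_\mu$ has order zero, and its principal symbol $q=(\mu/\mu_0)(x,\theta(x,\xi))$ is real and even in $\xi$.

Near $p_0$, take coordinates $x=(x_1,x_2)$ on $\partial X$ with $x_1=u_{\theta_0}$, and a collar coordinate $x_3$ with $X=\{x_3\leq0\}$. Put $q_x(r):=q(x,0;\dd x_1+r\,\dd x_3)$. Since $W_0$ is tangent to $\partial X$, the function $q_x(r)$ is the product of a bounded function and $\dd x_1(W_0)/|\dd x_1+r\,\dd x_3|_{g'}$. Thus $q_{p_0}\in L^2(\R)$. It is not identically zero, by the hypothesis, because $\dd u'_{\theta_0}(p_0)$ has the form $\dd x_1+r\,\dd x_3$.

As $q_{p_0}$ is real, its Fourier transform satisfies $\hat q_{p_0}(-y)=\overline{\hat q_{p_0}(y)}$. It therefore cannot vanish almost everywhere on $(0,\infty)$. Hence there is a complex-valued $\chi\in C_c^\infty((0,\infty))$ such that the smooth function
\[
\kappa(x):=\frac1{2\pi}\int_\R q_x(r)\hat\chi(r)\,\dd r
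\]
satisfies $\kappa(p_0)=1$. Choose a cutoff $\chi_0\geq0$ on $\partial X$, equal to $1$ near $p_0$, on whose support $\operatorname{Re}\kappa\geq\frac12$. For small $\ell$ and all $\bs\neq0$,
\begin{equation}\label{eq:main}
\operatorname{Re}\int_{\partial X}\chi_0\,a_\bs(x_1)^2\kappa\,\dd S\geq\frac1{CM}.
\end{equation}

\emph{Step 2: a test function outside $X$.} Set $\lambda:=M^5$, $b(x):=\chi_0(x)a_\bs(x_1)$, and
\[
\Phi(x,x_3):=b(x)\,e^{i\lambda x_1}\chi(\lambda x_3).
\]
For large $M$ this function is supported in $X_e\setminus X$, and
\[
\|\Phi\|_{L^1}\leq C/\lambda,\qquad\|\Phi\|_{H^1}\leq C\lambda.
\]
The transpose $Q^t$ also has principal symbol $q$. Let $\tilde q$ be its full symbol in our coordinates. Smooth kernels contribute $O(\|\Phi\|_{L^1})$. Up to such terms, $Q^t\Phi$ vanishes outside the chart, and inside it
\[
Q^t\Phi(x,0)=\frac{e^{i\lambda x_1}}{(2\pi)^3}\iint e^{ix\cdot\zeta}\,\tilde q\big(x,0;\lambda\,\dd x_1+\zeta+\lambda r\,\dd x_3\big)\,\hat b(\zeta)\hat\chi(r)\,\dd\zeta\,\dd r.
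\]
The symbol in this integral equals $q_x(r)+O((1+|\zeta|)/\lambda)$. This follows from the symbol estimates when $|\zeta|\leq\lambda/2$, and from boundedness otherwise. Moreover $\int(1+|\zeta|)|\hat b|\,\dd\zeta\leq C\|b\|_{H^3}\leq CM^3$. Hence, uniformly on $\partial X$,
\[
Q^t\Phi=e^{i\lambda x_1}b\,\kappa+O(M^{-2}).
\]
Multiply by $\varphi_\bs$ and integrate. The term containing $e^{2i\lambda x_1}$ is $O(M/\lambda)$ after one integration by parts. By \eqref{eq:main}, for large $M$,
\begin{equation}\label{eq:pairing}
|\langle Q(\varphi_\bs\delta),\Phi\rangle|\geq\frac1{CM}.
\end{equation}

\emph{Step 3: conclusion.} Write $L(\varphi_\bs W_0)=Rf+e$, with $f\in\cH$ and $e$ orthogonal to the closed subspace $R\cH$. We may choose $f$ with $\|f\|_{H^{-1}}\leq C\|L(\varphi_\bs W_0)\|_{L^2}\leq C$. Applying $BR^*$ gives
\[
Q(\varphi_\bs\delta)=f+Kf+BR^*e.
\]
Now $\langle f,\Phi\rangle=0$, since the supports are disjoint. Also $|\langle Kf,\Phi\rangle|\leq C/\lambda$ and $|\langle BR^*e,\Phi\rangle|\leq C\lambda\|e\|_{L^2}$. Comparing with \eqref{eq:pairing} yields $\|e\|_{L^2}\geq C^{-1}M^{-6}$.
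\end{proof}

\section{Geometric rigidity results}\label{s:rigidity}

\subsection{Isospectral configurations}
A countable intersection of residual sets is residual. Writing $\sK$ as an increasing union of compact sets, we may therefore assume that it is compact. We may also work in one of countably many charts of the space of diffeomorphisms. Such a chart is given by
\[
\alpha_v^{-1}=\phi_v:=\frac{\phi_0+v}{|\phi_0+v|},
\]
where $\phi_0:\Sp\to\partial X$ is fixed and $v$ ranges over an open subset of the Fr\'echet space $E$ of smooth sections of $\phi_0^*T\partial X$. At a given $v$, the differential of the chart identifies $w\in E$ with a vector field $W$ on $\partial X$. This identification is a bundle isomorphism covering $\phi_v$. We write $Lw$ for $LW$.

A \emph{configuration} is a quadruple $z=(v,g,k,\varrho)$ with $g,k\in\sK$ and $\varrho\in C^\infty(X)$. We associate with it the metric $g':=e^\varrho k$. Configurations form a second countable space. Let $\cZ_0$ be the set of those for which $g$ and $g'$ are area simple for $\cC_{\alpha_v}$ and have the same spectrum. Set
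\[
\cZ_1:=\{z\in\cZ_0:\beta=\beta'\},\qquad\cZ_2:=\{z\in\cZ_1:\cE=\cE'\}.
\]
By Theorem \ref{thm:jets}, the metrics of a configuration in $\cZ_2$ are isometric by a map fixing $\partial X$. We shall prove that $\cZ_0\setminus\cZ_2$ has meagre projection to $E$.

Fix countable dense subsets of $\Sp$ and of $E$. Choose $\theta_0$ and $w_0$ in these subsets, and rationals $t_0$ and $\ell>0$ with $[t_0,t_0+2\ell]\subset(-1,1)$. With $a_\bs$ as in \eqref{eq:bumps}, a \emph{test family} is either of the two collections
\begin{equation}\label{eq:test}
e_\bs(p):=a_\bs(p\cdot\theta_0)\cos(M^5p\cdot\theta_0)\,w_0(p)\qquad\text{or}\qquad e_\bs(p):=a_\bs(p\cdot\theta_0)\,w_0(p),
\end{equation}
indexed by $M\geq1$ and $\bs\in\{-1,0,1\}^M$. There are countably many test families. In each of them $e_\bs$ is linear in $\bs$, and $\|e_\bs\|_{C^m}\leq C_mM^{5m}$.

\subsection{A separation estimate}
From now on $\|\cdot\|$ is the $C^N$ norm. For two configurations $z,\tilde z$ and an integer $d$, put
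\[
w:=\tilde v-v,\qquad f:=\tilde\varrho-\varrho,\qquad\eta:=\|\tilde g-g\|+\|\tilde k-k\|+|\Pi_df|.
\]

\begin{lemma}\label{lem:separation}
Let $j\in\{0,1\}$ and $z\in\cZ_j\setminus\cZ_{j+1}$. There are a test family, integers $d,A$ and a neighbourhood $\mathcal U$ of $z$ such that
\begin{equation}\label{eq:separation}
\eps\leq M^A\big(\|w-\eps e_\bs\|+\|w\|^{3/2}+\eta^{3/4}\big)
\end{equation}
for all $\tilde z\in\mathcal U\cap\cZ_j$, all $M\geq A$, all $\bs\neq0$ and all $\eps>0$.
\end{lemma}

\begin{proof}
All constants may depend on $z$. Let $R$ and $L$ be the operators attached to $z$, and choose $d$ as in \eqref{eq:fredholm}.

\emph{Step 1: linearization.} Extend $\phi_{\tilde v}\circ\phi_v^{-1}$ to a diffeomorphism $H$ of $X$ with $H=\mathrm{id}+W+O(\|w\|^2)$ in $C^2$. Here $W$ extends the vector field attached to $w$, and $\|W\|_{C^2}\leq C\|w\|$. The metrics $H^*\tilde g$ and $H^*\tilde g'$ have the same spectrum on $\cC_{\alpha_v}$. In the $C^0$ norm,
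\begin{align*}
H^*\tilde g-g&=\mathcal L_Wg+O(\eta+\|w\|^2),\\
H^*\tilde g'-g'&=\mathcal L_Wg'+fg'+O(\eta+\|w\|^2+\|f\|^2),
\end{align*}
and both differences are $O(\eta+\|w\|+\|f\|)$ in $C^1$. The integral of $\frac12\tr(\mathcal L_Wg|_{TD})$ over a minimal disc is the first variation of its area along $W$. Applying Lemma \ref{lem:taylor} to $g$ and to $g'$, and subtracting, we obtain
\begin{equation}\label{eq:linearized}
\|Rf+Lw\|_{L^2}\leq C(\eta+\|w\|^2+\|f\|^2).
\end{equation}

Sobolev embedding and interpolation on $X$ give $\|f\|\leq C\|f\|_{H^{-1}}^{3/4}\|f\|_{H^{4N+11}(X)}^{1/4}$. After shrinking $\mathcal U$, we thus have $\|f\|\leq\|f\|_{H^{-1}}^{3/4}$, and $\|f\|_{H^{-1}}$ is as small as we wish. When \eqref{eq:linearized} is inserted in \eqref{eq:fredholm}, the term $\|f\|^2\leq\|f\|_{H^{-1}}^{3/2}$ can be absorbed. Hence
\begin{equation}\label{eq:slaved}
\|f\|\leq C\big(\|Lw\|_{L^2}+\eta+\|w\|^2\big)^{3/4}.
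\end{equation}

\emph{Step 2: the case $j=0$.} Here $\beta\neq\beta'$. The hypothesis of Lemma \ref{lem:layer} then holds on a non-empty open set of triples $(\theta_0,t_0,w_0)$. So there is a test family of the first kind in \eqref{eq:test} such that, for large $M$,
\[
C^{-1}\eps M^{-6}\leq\|Rf+\eps Le_\bs\|_{L^2}\leq\|Rf+Lw\|_{L^2}+C\|w-\eps e_\bs\|.
\]
By \eqref{eq:slaved}, $\|f\|^2\leq C(\|w\|+\eta)^{3/2}$. Together with \eqref{eq:linearized}, this proves \eqref{eq:separation}.

\emph{Step 3: the case $j=1$.} Now $L=0$, and \eqref{eq:slaved} gives
\begin{equation}\label{eq:slaved2}
\|f\|\leq C(\eta^{3/4}+\|w\|^{3/2}).
\end{equation}
Let $c_t:=\{p\in\Sp:p\cdot\theta_0=t\}$, and consider the function
\[
\Delta_t(v,g,k,\varrho):=\cA_{e^\varrho k}(\phi_v(c_t))-\cA_g(\phi_v(c_t)).
\]
Since $z\notin\cZ_2$, we can choose the parameters of a test family of the second kind so that
\[
|\partial_v^2\Delta_t(z)(w_0,w_0)|\geq C^{-1}\qquad\text{for }t\in[t_0,t_0+2\ell].
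\]
The function $(\partial_v\Delta_t)w_0$ is of class $C^2$ by \S\ref{ss:framework}, uniformly for these $t$. It vanishes at $z$ and at $\tilde z$, since both lie in $\cZ_1$. Taylor's formula gives
\[
|\partial_v^2\Delta_t(z)(w,w_0)|\leq C(\|f\|+\eta+\|w\|^2).
\]
Take $t=t_i$ with $\bs_i\neq0$. The function $\Delta_{t_i}$ depends on $v$ only through its restriction to $c_{t_i}$, and $e_\bs=\pm w_0$ on that circle. Therefore
\[
\eps\leq C\big(\|w-\eps e_\bs\|+\|f\|+\eta+\|w\|^2\big),
\]
and \eqref{eq:slaved2} yields \eqref{eq:separation}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:circles}}
In Lemma \ref{lem:separation} we may take $\mathcal U$ from a fixed countable base, and we may enlarge $A$ so that $|\Pi_d\varrho|\leq A$. Grouping the configurations which share $j$, the test family, $d$, $A$ and $\mathcal U$, we write $\cZ_0\setminus\cZ_2$ as a countable union of sets $\mathcal W$. On each of them $|\Pi_d\varrho|\leq A$, and \eqref{eq:separation} holds for \emph{every} pair $z,\tilde z\in\mathcal W$. We claim that the projection of $\mathcal W$ to $E$ is nowhere dense.

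Suppose instead that it is dense in a set $\{v\in E:\|v-v_*\|_{C^m}<r\}$, with $m\geq N$. Let $M$ be large and set
\[
\eps:=M^{-(2A+15m+1)}.
\]
For each $\bs\in\{0,1\}^M$, the point $v_*+\eps e_\bs$ belongs to this set. We may thus choose $z_\bs=(v_\bs,g_\bs,k_\bs,\varrho_\bs)\in\mathcal W$ with
\[
\|v_\bs-v_*-\eps e_\bs\|\leq\eps^2.
\]

For every $n$, the compact set $\sK$ is bounded in $C^{N+n}$. It can therefore be covered by at most $\exp(C_n\delta^{-3/n})$ sets of $C^N$ diameter $\delta$, for any small $\delta>0$ \cite{KT59}. Take $\delta=\eps^2/3$ and $n$ large, independently of $M$. The number of sets is then $e^{o(M)}$. The vectors $\Pi_d\varrho_\bs$ lie in a fixed finite-dimensional ball, which is covered by polynomially many sets of diameter $\delta$.

Since there are $2^M$ indices, two distinct ones $\bs,\tilde\bs$ give a pair of configurations with $\eta\leq\eps^2$. For this pair,
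\[
\|w-\eps e_{\tilde\bs-\bs}\|\leq2\eps^2,\qquad\|w\|\leq C\eps M^{5m}.
\]
Dividing \eqref{eq:separation} by $\eps$, we find
\[
1\leq M^A\big(2\eps+C\eps^{1/2}M^{15m/2}+\eps^{1/2}\big)=O(M^{-1/2}),
\]
which is false for large $M$. This proves the claim.

Consequently, for $\alpha$ outside a meagre set, every configuration in $\cZ_0$ over $\alpha$ lies in $\cZ_2$. Let $g,g'$ be as in (ii). By Proposition \ref{prop:simple}(i), $g'$ is area simple, so the pair defines such a configuration. Theorem \ref{thm:jets} then gives (ii).

For (i), Proposition \ref{prop:simple}(ii) shows that $g':=e^{2f}g$ is area simple and agrees with $g$ to first order on $\partial X$. By (ii), $F^*g'=g$ for some $F$ fixing $\partial X$. At a boundary point, the isometry $F$ preserves the inward unit normal, so $\dd F$ is the identity. The Christoffel symbols of $g$ and $g'$ agree there, so $F$ has the $2$-jet of the identity. Now $F$ is a conformal transformation of $(X,g)$, and in dimension three such a map is determined by its $2$-jet at one point \cite[Chapters I and IV]{Kob72}. Hence $F=\mathrm{id}$ and $f=0$. \qed

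\subsection{Proof of Theorem \ref{thm:metrics}}
Consider the triples $(g,\alpha,f)$ such that $g$ is area simple for $\cC_\alpha$, $f\neq0$, and $\cA_{e^{2f}g}=\cA_g$ on $\cC_\alpha$. By (S1) and the continuity of least area, they form a locally closed subset of a Polish space. Its projection $\mathscr B$ to the pairs $(g,\alpha)$ is an analytic set, so it has the Baire property \cite[Theorem 21.6]{Kec95}.

By Theorem \ref{thm:circles}(i) with $\sK=\{g\}$, the section of $\mathscr B$ over each $g$ is meagre. The Kuratowski--Ulam theorem \cite[Theorem 8.41]{Kec95} then shows that $\mathscr B_\alpha:=\{g:(g,\alpha)\in\mathscr B\}$ is meagre for a residual set of $\alpha$.

Given any $\alpha_0$, choose such an $\alpha$ close to it. There is a diffeomorphism $H$ of $X$ with $\alpha=\alpha_0\circ H$ on $\partial X$. The pull-back $H^*$ is a homeomorphism of the space of metrics, and it carries $\mathscr B_{\alpha_0}$ onto $\mathscr B_\alpha$. Thus $\mathscr B_{\alpha_0}$ is meagre. We take for $\mathscr R_{\alpha_0}$ its complement in the open set of area simple metrics. \qed

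\end{document}
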